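# A short proof of Dong's monotonicity and holomorphicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong proved a monotonicity formula for the partial energies of pluriharmonic maps between Kähler manifolds, and of harmonic maps into Kähler manifolds of strongly seminegative curvature. He deduced that such a map is holomorphic if its $\bar\partial$-energy grows slowly. We obtain the formula, with the same exponent and slightly weaker hypotheses, by integrating Siu's identity against an explicit test function. One computation covers both classes of maps, on sublevel sets and outside a compact set. The proof is self-contained. It uses no stress-energy tensor, no integration over hypersurfaces and no general unique continuation theorem.

## 1. The theorem and what is new

Let $(M,g)$ and $(N,h)$ be Kähler manifolds, with $M$ connected, noncompact and of complex dimension $m\ge2$. Metrics and curvature tensors are extended complex multilinearly. Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $N$. It is *strongly seminegative* if
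$$h(R(Z,W)\bar W,\bar Z)\le0\qquad\text{for all }Z,W\in T_yN\otimes\mathbb C,\ y\in N.$$
Write $\omega=i\sum g_{j\bar k}\,dz^j\wedge d\bar z^k$, where $g_{j\bar k}=g(\partial_j,\partial_{\bar k})$, and $dV=\omega^m/m!$. Eigenvalues of real $(1,1)$-forms are taken relative to $\omega$. These normalizations agree with [Do].

**Theorem.** *Let $\Phi:M\to[0,\infty)$ be continuous and proper, and let $\rho_0\ge0$. Suppose that on $U=\{\Phi>\rho_0\}$ the function $\Phi$ is $C^2$ and*
$$\varepsilon_1+\dots+\varepsilon_{m-1}\ge k_1,\qquad |\nabla\Phi|^2\le k_2,$$
*where $\varepsilon_1\le\dots\le\varepsilon_m$ are the eigenvalues of $i\partial\bar\partial(\Phi^2)$ and $k_1,k_2$ are positive constants. Put $\lambda=k_1/k_2$.*

*Let $f:M\to N$ be smooth. Assume either that $f$ is pluriharmonic, or that $f$ is harmonic and $N$ has strongly seminegative curvature. Then:*

**(a)** *The function*
$$\rho\longmapsto\rho^{-\lambda}\int_{\{\rho_0<\Phi<\rho\}}|\bar\partial f|^2\,dV$$
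*is nondecreasing on $(\rho_0,\infty)$.*

**(b)** *If $\int_{\{\Phi<\rho\}}|\bar\partial f|^2\,dV=o(\rho^\lambda)$ as $\rho\to\infty$, then $f$ is holomorphic.*

*The same holds with $\partial f$ and "antiholomorphic" in place of $\bar\partial f$ and "holomorphic". In particular, $f$ is constant if $\int_{\{\Phi<\rho\}}|df|^2\,dV=o(\rho^\lambda)$.*

This is the main result of Dong [Do]. In the arXiv numbering, part (a) contains his Theorems 4.3 and 4.10 ($\rho_0=0$) and Theorem 4.13 ($\rho_0>0$). The remaining assertions contain his Theorem 5.1 and Corollaries 5.2 and 5.3.

Dong also assumes that $\Phi^2$ is smooth with discrete critical points. The level set $\{\Phi=\rho_0\}$ then has measure zero, so his integrals equal ours. His statements under radial curvature bounds are special cases, as Section 5 shows. His separate results, such as the local formula with remainder and the CR extension theorems, are not treated here.

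### Previous proofs

Takegoshi [Ta] proved monotonicity of the full energy for such exhaustion functions. For the partial energies, Dong builds a stress-energy tensor from $\bar\partial f$, integrates over sublevel sets, and applies the coarea formula.

For pluriharmonic maps he shows that this tensor is divergence free. For harmonic maps it need not be. There he proves a Weitzenböck formula for an auxiliary 1-form, and controls the error by a second use of the coarea and divergence theorems [Do, Lemma 4.9]. The case $\rho_0>0$ also needs an estimate on the inner boundary. Finally, (b) invokes the unique continuation argument of [Si], which rests on Aronszajn's theorem.

Dong and Lin [DL] extended the method to bundle-valued forms satisfying a conservation law. Li [Li] improved one of the radial curvature cases. Yang, Han and Dong [YHD] treated Hermitian domains, and Zhao [Zh] treated almost Hermitian domains. All these papers use the stress-energy method, and I know of no earlier proof of the theorem that avoids it.

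### What is new

The contribution is the proof. We move both derivatives in Siu's $\partial\bar\partial$-identity onto a nonnegative, compactly supported function $u$. When cutoffs are used to prove pluriharmonicity, as in [DM], the terms containing derivatives of the cutoff are errors to be removed. Here we choose $u$ so that the term containing $i\partial\bar\partial u$ gives the monotonicity inequality itself. This has three effects.

1. The stress-energy tensor, its divergence formula, the conservation law and the separate argument for the nonconservative case all disappear.
2. There are no boundary terms, regular values or coarea formula. The case $\rho_0>0$ needs no additional argument, and the hypothesis on critical points is dropped.
3. In (b), the same integral inequality shows that $f$ is pluriharmonic. The maximum principle on a disc then replaces Aronszajn's theorem.

The ingredients are classical. Identity (5) below is Siu's [Si], and is equivalent to [Do, (3.24)]; we prove it in full. The eigenvalue bounds (7) are those used in [Do], expressed with forms. The model for the argument is mass monotonicity for positive closed or plurisubharmonic currents, developed by Lelong [Le], Skoda [Sk] and Demailly [De]. Differentiating a smooth cutoff in its scale is standard for varifolds [Sim, §17]. No result from these sources is assumed in the proof of the theorem.

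## 2. One integral inequality

Give $f^*TN\otimes\mathbb C$ the pulled-back connection and the Hermitian product $\langle v,w\rangle=h(v,\bar w)$. In holomorphic coordinates on $M$, put
$$f_j=df(\partial_j),\qquad f_{\bar j}=df(\partial_{\bar j}),\qquad a_j=(f_j)^{1,0},\qquad b_j=(f_{\bar j})^{1,0}.$$
Thus $f_{\bar j}=b_j+\bar a_j$. The connection of $N$ is torsion free and preserves types, so
$$\nabla_{\bar j}b_k=\nabla_{\bar k}b_j,\qquad B_{jk}:=\nabla_jb_k=\nabla_{\bar k}a_j.\tag{1}$$
Since $M$ is Kähler, $(\nabla df)(\partial_j,\partial_{\bar k})=B_{jk}+\overline{B_{kj}}$. Hence $f$ is pluriharmonic exactly when the tensor $B$ vanishes, and harmonic exactly when its trace vanishes.

Define the global real forms
$$\alpha=i\sum_{j,k}\langle b_k,b_j\rangle\,dz^j\wedge d\bar z^k,\qquad T=\alpha\wedge\frac{\omega^{m-2}}{(m-2)!}.$$
At a point where $g_{j\bar k}=\delta_{jk}$, we have $|\bar\partial f|^2=\sum|b_k|^2$ and $|B|^2=\sum|B_{jk}|^2$. At such a point, expanding the wedge product with any $\xi=i\sum\xi_{j\bar k}\,dz^j\wedge d\bar z^k$ gives
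$$\xi\wedge T=\sum_{j,k}\Big(\xi_{j\bar j}\langle b_k,b_k\rangle-\xi_{j\bar k}\langle b_j,b_k\rangle\Big)\,dV.\tag{2}$$

**Lemma.** *Under either hypothesis on $f$, every nonnegative $u\in C_c^2(M)$ satisfies*
$$\int_M i\partial\bar\partial u\wedge T\ \ge\ \int_M u\,|B|^2\,dV.\tag{3}$$

*Proof.* Write $i\partial\bar\partial T=D\,dV$. By Stokes' theorem the left side of (3) equals $\int_M uD\,dV$, so it suffices to show that $D\ge|B|^2$.

Fix a point, and choose coordinates with $g_{j\bar k}=\delta_{jk}$ there. Since $d\omega=0$, the derivatives fall only on $\alpha$. The expansion (2), with $\partial_j\partial_{\bar k}$ in place of $\xi_{j\bar k}$, gives at this point
$$
\begin{aligned}
D&=\sum_{j,k}\partial_j\Big(\partial_{\bar j}\langle b_k,b_k\rangle-\partial_{\bar k}\langle b_j,b_k\rangle\Big)\\
&=\sum_{j,k}\partial_j\Big(\langle b_k,B_{jk}\rangle-\langle b_j,B_{kk}\rangle\Big).
\end{aligned}\tag{4}
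$$
The second equality uses (1), which holds throughout the chart. If $f$ is pluriharmonic, then $D=0=|B|^2$.

In general, carry out the differentiation in (4) and interchange $j,k$ in the term $\langle b_j,\nabla_{\bar j}B_{kk}\rangle$. By (1),
$$\nabla_{\bar j}B_{jk}-\nabla_{\bar k}B_{jj}=R(f_{\bar j},f_{\bar k})a_j.$$
Therefore
$$D=|B|^2-\Big|\sum_jB_{jj}\Big|^2+\sum_{j,k}\langle b_k,R(f_{\bar j},f_{\bar k})a_j\rangle.$$
Put $c_{jk}=h(R(f_j,f_k)b_k,\bar a_j)$. The operator $R(f_j,f_k)$ is skew for $h$ and preserves types. So the last sum equals $-\sum c_{jk}$, while $h(R(f_j,f_k)f_{\bar k},f_{\bar j})=c_{jk}+c_{kj}$. Thus
$$D=|B|^2-\Big|\sum_jB_{jj}\Big|^2-\frac12\sum_{j,k}h\big(R(f_j,f_k)f_{\bar k},f_{\bar j}\big).\tag{5}$$
If $f$ is harmonic and the curvature is strongly seminegative, this gives $D\ge|B|^2$. ∎

## 3. Monotonicity: proof of (a)

Put $e=|\bar\partial f|^2$. If a real $(1,1)$-form $\xi$ is diagonal at a point, with eigenvalues $\xi_1,\dots,\xi_m$, then (2) reads
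$$\xi\wedge T=\sum_k\Big(\sum_{j\ne k}\xi_j\Big)|b_k|^2\,dV.\tag{6}$$
Define functions $p,q$ on $U$ by
$$p\,dV=i\partial\bar\partial(\Phi^2)\wedge T,\qquad q\,dV=2i\,\partial\Phi\wedge\bar\partial\Phi\wedge T.$$
The form $2i\,\partial\Phi\wedge\bar\partial\Phi$ has eigenvalues $|\nabla\Phi|^2,0,\dots,0$. Applying (6) to each of the two forms gives
$$p\ge k_1e,\qquad 0\le q\le k_2e.\tag{7}$$

Choose smooth functions $\theta,\eta:[0,\infty)\to[0,1]$ such that $\theta$ is nondecreasing and vanishes near $[0,\rho_0]$, while $\eta$ is nonincreasing and vanishes on $[1,\infty)$. For $\rho>0$ set
$$\chi(t)=\theta(t)\,\eta(t/\rho),\qquad I(\rho)=\int_M\theta(\Phi)\,\eta(\Phi/\rho)\,e\,dV.$$
Our test function is
$$u(x)=\int_{\Phi(x)}^\infty 2t\,\chi(t)\,dt.$$
It is nonnegative and supported in the compact set $\{\Phi\le\rho\}$. It is constant near $M\setminus U$, so it is $C^2$ on all of $M$. On $U$ we have $du=-\chi(\Phi)\,d(\Phi^2)$, and hence
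$$-i\partial\bar\partial u\wedge T=\big(\chi(\Phi)\,p+\Phi\chi'(\Phi)\,q\big)\,dV.$$
Since $\theta'\ge0$, we have $t\chi'(t)\ge\theta(t)\,\frac t\rho\,\eta'(t/\rho)$, and the right side is nonpositive. So (3) and (7) give
$$
\begin{aligned}
0&\ge\int_U\big(\chi(\Phi)\,p+\Phi\chi'(\Phi)\,q\big)\,dV\\
&\ge\int_U\theta(\Phi)\Big(k_1\,\eta(\Phi/\rho)+k_2\,\frac\Phi\rho\,\eta'(\Phi/\rho)\Big)e\,dV\\
&=k_1I(\rho)-k_2\,\rho I'(\rho).
\end{aligned}
$$
Thus $\rho^{-\lambda}I(\rho)$ is nondecreasing.

Now let $\theta\to\mathbf 1_{(\rho_0,\infty)}$ and $\eta\to\mathbf 1_{[0,1)}$ pointwise. By dominated convergence, $I(\rho)\to\int_{\{\rho_0<\Phi<\rho\}}e\,dV$ for every $\rho$. This proves (a). ∎

## 4. Holomorphicity: proof of (b)

The function in (a) is nonnegative, nondecreasing and tends to $0$, so it vanishes. Hence $\bar\partial f=0$ on $U$, and so $T=0$ and $B=0$ there.

The set $M\setminus U$ is compact. Apply (3) with a cutoff $u$ equal to $1$ near it. Then $i\partial\bar\partial u\wedge T$ vanishes identically, so $B=0$ on $M\setminus U$ too. Thus $\nabla_jb_k=0$ in every chart.

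It remains to spread the vanishing of $\bar\partial f$ from $U$ to $M$. We use the classical Schwarz lemma argument.

**Claim.** *If $\bar\partial f$ vanishes near the centre of a closed coordinate ball, then it vanishes on the ball.*

Take any complex line through the centre, and parametrize its intersection with the ball linearly by $|\zeta|\le1$. Let $s$ be the restriction of some $b_k$ to this disc. Then $\nabla_\zeta s=0$, and $s=0$ near $\zeta=0$. Where $s\ne0$,
$$\partial_\zeta\partial_{\bar\zeta}\log|s|^2=\frac{\langle[\nabla_\zeta,\nabla_{\bar\zeta}]s,s\rangle}{|s|^2}+\frac{|s|^2|\nabla_{\bar\zeta}s|^2-|\langle\nabla_{\bar\zeta}s,s\rangle|^2}{|s|^4}>-C$$
for some constant $C>0$. Indeed, the curvature is bounded on the closed disc, and the second term is nonnegative by Cauchy–Schwarz.

For each $n\ge1$, the function $|s|^2|\zeta|^{-n}\exp(C|\zeta|^2)$, defined as $0$ at the origin, is continuous on the closed disc. Wherever it is positive, its logarithm has positive Laplacian. It therefore has no positive interior maximum, and so
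$$|s(\zeta)|^2\le|\zeta|^n\exp(C)\max_{|\zeta'|=1}|s(\zeta')|^2.$$
Letting $n\to\infty$ gives $s=0$, which proves the claim.

Let $Z$ be the interior of the zero set of $\bar\partial f$. It contains $U$, which is nonempty because $M$ is noncompact. Every point of $\overline Z$ lies in the interior of a closed coordinate ball centred in $Z$, so $Z$ is closed by the claim. Since $M$ is connected, $Z=M$. This proves (b).

Reversing the complex structure of $N$ preserves the hypotheses and exchanges $|\bar\partial f|^2$ with $|\partial f|^2$. This gives the statements about $\partial f$. Finally, $|df|^2=2|\partial f|^2+2|\bar\partial f|^2$ gives the assertion about constancy. The theorem is proved. ∎

## 5. The radial curvature cases

This section is not needed for the theorem. It checks that the theorem gives Dong's explicit exponents.

Let $M$ be complete with a pole, and let $r$ be the distance from the pole. Suppose that, for a constant $c>0$,
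$$\operatorname{Hess}r\ge\frac cr\,(g-dr\otimes dr)\qquad\text{on }\{r>\rho_0\}.\tag{8}$$
Then $\frac12\operatorname{Hess}(r^2)\ge dr\otimes dr+c\,(g-dr\otimes dr)$. For $\Phi=r$, the sum $\varepsilon_1+\dots+\varepsilon_{m-1}$ is the trace of $\frac12\operatorname{Hess}(r^2)$ on a real subspace of dimension $2m-2$. So the theorem applies with $k_2=1$ and
$$\lambda=(2m-3)c+\min\{1,c\}.$$

Suppose the radial curvature is at most $K(r)$, and let $G$ solve $G''+KG=0$ with $G(0)=0$ and $G'(0)=1$. The Hessian comparison theorem [GW] states that if $G>0$ on $(0,\infty)$, then $\operatorname{Hess}r\ge(G'/G)(g-dr\otimes dr)$. It gives (8) with the following constants.

| $K(r)$ | Conditions | $c$ |
|---|---|---|
| $0$ | none | $1$ |
| $-\kappa^2$ | $\kappa,\rho_0>0$ | $\kappa\rho_0\coth(\kappa\rho_0)$ |
| $\kappa(1+r^2)^{-1-\delta}$ | $0\le\kappa<2\delta$ | $1-\kappa/(2\delta)$ |
| $\kappa/(1+r^2)$ | $0\le\kappa\le1/4$ | $(1+\sqrt{1-4\kappa})/2$ |
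| $-\kappa/(1+r^2)$ | $\kappa,\rho_0>0$ | $A\rho_0/(1+\rho_0)$, where $A=(1+\sqrt{1+4\kappa})/2$ |

In the first two rows, $G=r$ and $G=\kappa^{-1}\sinh(\kappa r)$. In the third, as long as $G>0$ we have $G\le r$ and hence $G'\ge1-\int_0^\infty tK(t)\,dt=c$. So $G$ stays positive and $G'/G\ge c/r$.

In the last two rows take $y=r^c$ and $y=(1+r)^A$, respectively. Then $y''+Ky\le0$. Hence $G'y-Gy'$, whose limit at $0$ is nonnegative, is nondecreasing as long as $G>0$. So $G$ stays positive and $G'/G\ge y'/y$.

For the two negative curvature bounds with $\rho_0=0$, use the first row. We recover [Do, Theorems 4.7 and 4.14] and the distance-function version of [Do, Theorem 4.10]. Part (b) gives the corresponding holomorphicity results on manifolds with a pole [Do, Theorems 5.5 and 5.6], taking $\rho_0$ large for the latter.
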